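# Elementary Proofs of the Tight Bounds for Streaming Attention

Claude

*Autonomous unpublished manuscript*

## Abstract

How many bits of a transformer's KV cache are needed to approximate attention to precision $\epsilon$? Chen, Feng, Indyk, Kapralov, Kochetkova and Prokhorov recently gave nearly tight answers: $(1/\epsilon)^{1-1/a\pm o(1)}$ for short vectors in dimension $\log^a n$, and $e^{r^2(1\pm o(1))}/\epsilon$ for vectors of large norm $r$. Their algorithms use discrepancy minimization, Merge-and-Reduce and pseudo-random partitions. Their lower bounds use polynomial side information and Hermite expansions.

We give short, self-contained proofs that need none of these tools. The algorithm is random sampling with a correction term, analyzed by one telescoping sum. The lower bound is inclusion–exclusion on an explicit set of keys. It also extends the first result from $a>2$ to all $a>1$.

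## 1 Introduction

The attention layer of a transformer [VSP+17] takes keys $K=(k_1,\dots,k_n)$, values $V=(v_1,\dots,v_n)$ and a query $q$, all in $\mathbb R^d$, and returns

$$\mathsf{Attn}(K,q,V)=\frac{\sum_i e^{\langle k_i,q\rangle}v_i}{\exp(K,q)},\qquad\text{where}\quad \exp(K,q)=\sum_i e^{\langle k_i,q\rangle}.$$

We write $\operatorname{softmax}(K,q)$ for the probability vector with entries $e^{\langle k_i,q\rangle}/\exp(K,q)$. Exact evaluation keeps every key and value in memory, and KV cache compression asks how much of this memory can be saved.

Haris and Onak [HO25] showed that entrywise multiplicative approximation needs linear space. Kochetkova et al. [KSH+25] allowed an error of $\epsilon\|\operatorname{softmax}(K,q)\|_2\|V\|_F$. Using the self-balancing walk of [ALS21], they obtained space about $e^{2r^2}/\epsilon$ for keys and queries of norm at most $r$. Chen et al. [CFI+26a] then nearly determined the optimal space, both for attention and for estimating $\exp(K,q)$. Their theorems are the subject of this paper.

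Nearby work treats offline coresets that serve all queries at once [LAK26, Coh26], bounded cosine similarities at constant precision [CFI+26b], and fixed finite sets of keys [HY26]. We know of no other proof of the theorems of [CFI+26a].

### 1.1 Our results

We work in the setting of [CFI+26a]:

- Keys and queries have Euclidean norm at most $r$.
- The precision satisfies $n^{-100}<\epsilon<1/2$.
- The dimension is at most $\operatorname{polylog} n$, and input coordinates are fixed-point numbers with $\operatorname{polylog} n$ bits.

The notation $\tilde O,\tilde\Omega$ hides $\operatorname{polylog} n$ factors.

**Scaling with $\epsilon$.** We reprove the main theorem of [CFI+26a]. For $r=\log^{o(1)}n$, $d=\log^a n$ and polynomially small $\epsilon$, the space complexity is $(1/\epsilon)^{1-1/a\pm o(1)}$, capped at $\tilde O(n)$. Our lower bound holds for every $a>1$, where theirs needs $a>2$. The complete proof is Sections 4 and 5.

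**Scaling with $r$.** The same lemmas, with one clustering step, give their second theorem. The upper bound improves from $\tilde O(e^{r^2(1+o(1))}/\epsilon)$ to $\tilde O(e^{r^2}/\epsilon)$. The streaming lower bound for attention no longer needs $r^2<(\log n)/2$.

The only outside facts we use are standard inequalities: Markov, Chebyshev, Hoeffding, Jensen and Cauchy–Schwarz.

| Step | In [CFI+26a] | Here |
|---|---|---|
| Compressing a kernel sum | Self-balancing walk and Merge-and-Reduce | Corrected sampling (Lemma 4.1) |
| Lower bounds | Random keys, side information, tail estimates for Hermite and Taylor series | Inclusion–exclusion (Lemma 5.2) |
| Handling large $r$ | Recursive pseudo-random partition and weighted Merge-and-Reduce | Perceptron-style clustering (Lemma 6.1) |

## 2 Technical Overview

Let $K_j$ and $V_j$ be the first $j$ keys and values.

**Definition 2.1 (Streaming softmax KDE).** At most $n$ keys arrive one at a time. Given a query $q$ at any time $j$, the algorithm must estimate $\exp(K_j,q)$ to within $\epsilon\exp(K_j,q)$.

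**Definition 2.2 (Streaming attention).** At most $n$ triples $(k_j,v_j,q_j)$ arrive one at a time. After the $j$-th, the algorithm must output $\hat z_j$ with

$$\|\hat z_j-\mathsf{Attn}(K_j,q_j,V_j)\|_2\le\epsilon\,\|\operatorname{softmax}(K_j,q_j)\|_2\,\|V_j\|_F .$$

The stream and the queries do not depend on the algorithm's coins. Our algorithms answer each query correctly with probability $1-1/\operatorname{poly}(n)$. Our lower bounds hold already for success probability $2/3$.

### 2.1 High temperature regime (small $r$)

**Theorem 2.1.** *Fix constants $a>1$ and $c_0>0$. Let $r=\log^{o(1)}n$ and $n^{-100}<\epsilon<n^{-c_0}$. If $d\le\log^a n$, then streaming softmax KDE can be solved with*

$$\tilde O\big((1/\epsilon)^{1-1/a+o(1)}\big)$$

*bits. If $d=\Omega(\log^a n)$, then the number of bits it requires is*

$$\tilde\Omega\big(\min\{n,(1/\epsilon)^{1-1/a-o(1)}\}\big).$$

**Our techniques: upper bound.** We keep one idea from [CFI+26a], which goes back to the polynomial method [GR87, AS23]. The Taylor terms of degree at most $t$ are stored as moments, and only the tail is compressed. The tail is an inner product of short vectors in a Hilbert space.

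Plain sampling of $s$ vectors estimates an average of such inner products with error $1/\sqrt s$, while we need $1/s$. So we write each arriving vector as a combination of the vectors already sampled, plus a residual. The combination is recorded exactly, at no cost in space, and only the residual is sampled. For any fixed query, the squared contributions of the sampled residuals have a bounded sum. This gives error $1/s$ in one pass.

The ingredients are classical. The residual comes from one sweep of Kaczmarz's method [Kac37], and the telescoping sum is the usual one for online least squares [CLW96]. Subtracting a fitted part before sampling is the method of control variates; see [OGC17] for kernels. Reweighting sampled points by projection appears in kernel quadrature [EM23] and in attention approximation [SM26].

**Our techniques: lower bound.** Index keys by the grid $[D]^t$, with $D\approx d/t$, and encode each of the $t$ digits by a standard basis vector. The kernel then factors over the digits. An alternating sum of $2^t$ queries cancels every key but one, leaving a signal of about $(r^2/t)^t$ against an error of about $\epsilon(2D)^t$.

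Ignoring lower-order factors, we can therefore read off one bit per grid point as long as $d^t\le1/\epsilon$. This gives $D^t\approx(1/\epsilon)/t^t\approx(1/\epsilon)^{1-1/a}$ bits.

The alternating sum is a finite difference of order $t$. It removes the low-degree terms by itself, which is the job that side information does in [CFI+26a]. Decoding a sketch through a structured kernel matrix is a known strategy; see [LWW19].

### 2.2 Low temperature regime (large $r$)

**Theorem 2.2.** *For every $r$, streaming softmax KDE can be solved with $\tilde O(e^{r^2}/\epsilon)$ bits. If $r^2=\Omega(\log n)$ and $d=\omega(\log n)$, then the number of bits it requires is*

$$\tilde\Omega\big(\min\{n,e^{r^2(1-o(1))}/\epsilon\}\big).$$

Both [CFI+26a] and [LAK26] recenter the keys. If the center $c$ is their mean, Jensen's inequality gives $\exp(K,q)\ge ne^{\langle c,q\rangle}$, as observed in [LAK26]. But a key may lie at distance $2r$ from the mean, and a streaming algorithm does not know the mean in advance. We handle both problems by moving the center toward the keys that are too far from it. As with the perceptron [Nov62] and minimum enclosing balls [BC03], only a few moves can occur.

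**Theorem 2.3.** *Theorems 2.1 and 2.2 also hold for streaming attention.*

## 3 Open Problems

- Lemma 4.1 gives the stored keys weights of both signs. Is there an equally short argument that gives positive weights, as token eviction requires?
- Our analysis fixes the query in advance. The adaptive setting raised in [CFI+26a] is not addressed here.

## 4 Preliminaries

The feature map $\phi(k)=(k^{\otimes l}/\sqrt{l!})_{l\ge0}$ satisfies $\langle\phi(k),\phi(q)\rangle=e^{\langle k,q\rangle}$. Let $\phi_{>t}$ keep only the components with $l>t$. Then $\langle\phi_{>t}(k),\phi_{>t}(q)\rangle=\sum_{l>t}\langle k,q\rangle^l/l!$.

We take $n$ to be large. The memory state includes the number of items read, which costs a negligible $O(\log n)$ bits.

Rounding at query time is absorbed by halving $\epsilon$. The coordinates of our hard instances may be rounded toward zero. This replaces $r$ by $r(1-O(1/n))$, and the inequalities we use leave room for that.

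### 4.1 Coresets for kernel sums

**Lemma 4.1.** *Let $\delta>0$. Consider a stream of at most $n$ pairs $(w_i,u_i)$, where $w_i$ is a fixed-point number with $\tilde O(1)$ bits and $u_i$ lies in the unit ball of a Hilbert space. Suppose each $u_i$ has an $\tilde O(1)$-bit description, from which the products $\langle u_i,u_h\rangle$ can be computed to accuracy $1/\operatorname{poly}(n)$ in time $\tilde O(1)$. Put $W_j=\sum_{i\le j}|w_i|$.*

*There is an algorithm using $\tilde O(1+1/\delta)$ bits with the following guarantee. For any fixed $j$ and $y$, given the inner products of $y$ with the stored vectors, it estimates $\sum_{i\le j}w_i\langle u_i,y\rangle$ to within $\delta W_j\|y\|$ with probability $1-1/\operatorname{poly}(n)$.*

*Proof.* Ignore pairs with $w_i=0$. Let $s=\lceil5/\delta\rceil$. If $s\ge n$, store the whole stream. Otherwise keep a sample of the vectors and a linear combination $z$ of the sampled vectors, stored by its coefficients. Initially $z=0$. Process $(w_i,u_i)$ as follows.

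> 1. Set $\rho\leftarrow u_i$. For each sampled $u_h$, **newest first**, set $\rho\leftarrow\rho-\langle\rho,u_h\rangle u_h$. Call the result $\rho_i$.
> 2. Draw an independent bit $\xi_i$ with mean $p_i=\min\{1,s|w_i|/W_i\}$. If $\xi_i=1$, add $u_i$ to the sample.
> 3. Set $z\leftarrow z+w_i(u_i-\rho_i)+\xi_i(w_i/p_i)\rho_i$.

The vector $u_i-\rho_i$ is a combination of sampled vectors, and so is $\rho_i$ when $\xi_i=1$. Hence step 3 can be carried out. The estimate is $\langle z,y\rangle$.

**Error.** At time $j$ the error is

$$E=\sum_{i\le j}w_i\Big(\frac{\xi_i}{p_i}-1\Big)\langle\rho_i,y\rangle .$$

Since $\rho_i$ depends only on $\xi_1,\dots,\xi_{i-1}$, the terms are martingale differences, and $\mathbb E[\xi_i\langle\rho_i,y\rangle^2]=p_i\,\mathbb E\langle\rho_i,y\rangle^2$. Therefore

$$\mathbb E E^2=\sum_{i\le j}\frac{w_i^2(1-p_i)}{p_i^2}\,\mathbb E\big[\xi_i\langle\rho_i,y\rangle^2\big]\le\Big(\frac{W_j}{s}\Big)^2\,\mathbb E\sum_{i\le j}\xi_i\langle\rho_i,y\rangle^2. \tag{1}$$

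The inequality holds because each coefficient is $0$ if $p_i=1$, and at most $(W_i/s)^2$ otherwise.

The map $P_hx=x-\langle x,u_h\rangle u_h$ is self-adjoint. As $\|u_h\|\le1$, it satisfies

$$\|P_hx\|^2\le\|x\|^2-\langle x,u_h\rangle^2. \tag{2}$$

Let $h_1<h_2<\cdots$ be the sampled indices, and put $y_0=y$ and $y_l=P_{h_l}y_{l-1}$. Step 1 gives $\rho_{h_l}=P_{h_1}\cdots P_{h_{l-1}}u_{h_l}$. By self-adjointness and (2),

$$\langle\rho_{h_l},y\rangle^2=\langle u_{h_l},y_{l-1}\rangle^2\le\|y_{l-1}\|^2-\|y_l\|^2 .$$

So the last sum in (1) telescopes to at most $\|y\|^2$. By Chebyshev's inequality, $|E|\le4W_j\|y\|/s$ with probability at least $15/16$.

**Precision.** In step 1, compute each coefficient $\langle\rho,u_h\rangle$ as a multiple of $n^{-3}$, with error at most $n^{-3}$. The $P_h$ are contractions by (2), so $\rho_i$ changes by at most $n^{-2}$ and the coefficients are at most $2$ in absolute value. The coins are unaffected.

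Since $|w_i|/p_i\le W_j$, the vector $z$ changes by at most $W_j/n\le W_j/s$. The total error is then at most $5W_j\|y\|/s\le\delta W_j\|y\|$. Each ratio $w_i/p_i$ equals $w_i$ or $\pm W_i/s$, so each coefficient of $z$ can be stored exactly in $\tilde O(1)$ bits.

**Space.** For $i\ge2$ we have $|w_i|/W_i\le\ln(W_i/W_{i-1})$. So the expected sample size is at most $s(1+\ln(W_n/W_1))=\tilde O(s)$. Abort if the sample exceeds ten times this $\tilde O(s)$ bound, which happens with probability at most $1/10$. Finally, run $O(\log n)$ independent copies and return the median. ∎

Step 1 uses $\tilde O(s^2)$ inner products. The update time is thus at most quadratic in the space, as in [CFI+26a].

### 4.2 A counting bound

**Lemma 4.2.** *Suppose a randomized encoder maps each $x\in\{0,1\}^m$ to an $S$-bit sketch. Suppose there are $\operatorname{poly}(n)$ fixed questions, each with an interval of correct answers depending on $x$, such that:*

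1. *each question can be answered correctly from the sketch with probability at least $2/3$, possibly using shared randomness;*
2. *any list of correct answers to all the questions determines $x$.*

*Then $S=\Omega((m-1)/\log n)$.*

*Proof.* Take $R=O(\log n)$ independent sketches and answer each question by the median. By Hoeffding's inequality and a union bound, all answers are correct with probability at least $1/2$. By averaging, some setting of the coins recovers at least $2^{m-1}$ strings. These strings have distinct encodings, so $RS\ge m-1$. ∎

## 5 Proof of Theorem 2.1

Both halves use the same estimate. In this regime $\ln(1/\epsilon)=\Theta(\log n)$. So whenever $t=(1+o(1))\frac{\ln(1/\epsilon)}{a\ln\ln n}$, we have

$$t=\log^{1-o(1)}n\qquad\text{and}\qquad\big(\log^{g+o(1)}n\big)^t=(1/\epsilon)^{g/a+o(1)}\quad\text{for every constant }g. \tag{3}$$

Also $e^{r^2}=(1/\epsilon)^{o(1)}$, because $r^2=o(\log n)$.

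### 5.1 Upper Bound

We allow each key a weight $w_i$ as in Lemma 4.1. This will be used in Section 7.

**Lemma 5.1.** *Under the upper bound hypotheses of Theorem 2.1, $\tilde O((1/\epsilon)^{1-1/a+o(1)})$ bits suffice to estimate $\sum_{i\le j}w_ie^{\langle k_i,q\rangle}$ to within $\epsilon e^{-r^2}W_j$.*

*Proof.* Let $t=\lceil\ln(1/\epsilon)/(a\ln\ln n)\rceil$. In multi-index notation,

$$e^{\langle k,q\rangle}=\sum_{|\nu|\le t}\frac{k^\nu q^\nu}{\nu!}+\langle\phi_{>t}(k),\phi_{>t}(q)\rangle .$$

For the first part, store the moments $\sum_iw_ik_i^\nu$ exactly. There are $\binom{d+t}{t}\le(d+t)^t/t!$ of them, each with $\tilde O(1)$ bits.

For the second part, every $k$ with $\|k\|\le r$ satisfies

$$\|\phi_{>t}(k)\|^2\le\sum_{l>t}\frac{r^{2l}}{l!}\le\Gamma:=\frac{e^{r^2}r^{2t}}{t!}.$$

Apply Lemma 4.1 with $u_i=\phi_{>t}(k_i)/\sqrt\Gamma$, described by $k_i$, and with $y=\sqrt\Gamma\,\phi_{>t}(q)$ and $\delta=\epsilon e^{-r^2}/\Gamma$. Since $\|y\|\le\Gamma$, the error is at most $\epsilon e^{-r^2}W_j$. The total space is

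$$\tilde O\left(\frac{(d+t)^t+e^{2r^2}r^{2t}/\epsilon}{t!}\right).$$

By (3), the numerator is at most $(1/\epsilon)^{1+o(1)}$. By (3) and $(t/e)^t\le t!\le t^t$, the denominator is $(1/\epsilon)^{1/a+o(1)}$. ∎

### 5.2 Lower Bound

The next lemma holds for every radius $r$.

**Lemma 5.2.** *Let $D$ and $t=O(\log n)$ be positive integers with $Dt\le d$, and let $\beta=e^{r^2/t}-1$. If*

$$16\,\epsilon\,(1+2D/\beta)^t<1, \tag{4}$$

*then streaming softmax KDE requires $\tilde\Omega(\min\{n,D^t\})$ bits.*

*Proof.* Choose orthonormal coordinate vectors $e_{l,i}$ for $l\in[t]$ and $i\in[D]$. For $\sigma,\tau\in[D]^t$ and $I\subseteq[t]$, define

$$k_\sigma=\frac r{\sqrt t}\sum_{l=1}^te_{l,\sigma_l},\qquad q_{\tau,I}=\frac r{\sqrt t}\sum_{l\in I}e_{l,\tau_l}.$$

These vectors have norm at most $r$, and

$$e^{\langle k_\sigma,q_{\tau,I}\rangle}=\prod_{l\in I}\big(1+\beta\,\mathbf 1[\sigma_l=\tau_l]\big).$$

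Summing over $I$, first with signs and then without, gives

$$\sum_{I}(-1)^{t-|I|}e^{\langle k_\sigma,q_{\tau,I}\rangle}=\prod_{l=1}^t\beta\,\mathbf 1[\sigma_l=\tau_l]=\beta^t\,\mathbf 1[\sigma=\tau], \tag{5}$$

$$\sum_{\sigma\in[D]^t}\sum_Ie^{\langle k_\sigma,q_{\tau,I}\rangle}=\sum_{\sigma\in[D]^t}\prod_{l=1}^t\big(2+\beta\,\mathbf 1[\sigma_l=\tau_l]\big)=(2D+\beta)^t. \tag{6}$$

Fix any $G\subseteq[D]^t$ of size $m=\min\{\lfloor n/2\rfloor,D^t\}$. For $x\in\{0,1\}^G$, put

$$Z_x(q)=\sum_{\sigma\in G}x_\sigma e^{\langle k_\sigma,q\rangle},\qquad Z_G(q)=\sum_{\sigma\in G}e^{\langle k_\sigma,q\rangle}.$$

Encode $x$ by the memory state reached after inserting the keys $k_\sigma$ with $x_\sigma=1$. This state estimates $Z_x(q)$ to within $\epsilon Z_x(q)$. We use only the following weaker property.

> $(\ast)$ For each $q=q_{\tau,I}$ with $\tau\in G$, the state yields an estimate of $Z_x(q)$ to within $8\epsilon Z_G(q)$, with probability at least $2/3$.

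By (5),

$$\sum_I(-1)^{t-|I|}Z_x(q_{\tau,I})=\beta^tx_\tau .$$

Replace each term by a correct estimate. By (6) and (4), the sum changes by at most $8\epsilon(2D+\beta)^t<\beta^t/2$, so it still determines $x_\tau$. There are $m2^t=\operatorname{poly}(n)$ queries in all, and Lemma 4.2 applies. ∎

### 5.3 Putting it together

*Proof of Theorem 2.1.* For the upper bound, use Lemma 5.1 with all $w_i=1$. The error is at most $\epsilon je^{-r^2}\le\epsilon\exp(K_j,q)$.

For the lower bound, padding with zeros lets us assume $d=\Theta(\log^an)$. Let $t$ be the largest integer with $16\epsilon(3d/r^2)^t<1$, and let $D=\lfloor d/t\rfloor$. Since $\beta\ge r^2/t$, we have $1+2D/\beta\le1+2d/r^2\le3d/r^2$, so (4) holds.

Since $3d/r^2=\log^{a+o(1)}n$, this $t$ satisfies (3). Hence $D=\log^{a-1+o(1)}n$ and $D^t=(1/\epsilon)^{1-1/a+o(1)}$. Lemma 5.2 completes the proof. ∎

## 6 Proof of Theorem 2.2

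### 6.1 Upper Bound

If $r^2>\ln n$, store the whole stream. Otherwise round $r^2$ up to a positive integer, which changes $e^{r^2}$ by a constant factor.

**Lemma 6.1.** *There is a deterministic algorithm, using $\tilde O(1)$ bits, that assigns each key on arrival to one of $M=\tilde O(1)$ clusters with fixed centers. At every time $j$, each cluster $C$ with center $c$ satisfies:*

1. *$\|k-c\|^2\le r^2+1$ for all $k\in C$;*
2. *$|C|\,e^{\langle c,q\rangle}\le M\exp(K_j,q)$ for all $q\in\mathbb R^d$.*

*Proof.* Let $\eta=1/(8r^2)$ and $T=16r^4+2$. A *filter* with batch size $m$ holds a center $c$, initially undefined.

- It *accepts* a key $k$ into the cluster of $c$ if $c$ is defined and $\|k-c\|^2\le r^2+1$. Otherwise it *rejects* $k$.
- After each batch of $m$ rejected keys, with mean $\mu$, it starts a new cluster. The new center is $\mu$ the first time and $c+\eta(\mu-c)$ afterwards.

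By Jensen's inequality, every batch mean satisfies $me^{\langle\mu,q\rangle}\le\exp(K_j,q)$. Each center is a convex combination of batch means, so

$$me^{\langle c,q\rangle}\le\exp(K_j,q)\quad\text{for all }q. \tag{7}$$

A key rejected by $c$ satisfies

$$2\langle c,k-c\rangle=\|k\|^2-\|c\|^2-\|k-c\|^2<-1 .$$

By linearity, the batch mean satisfies $2\langle c,\mu-c\rangle<-1$ too. As $\|\mu-c\|\le2r$,

$$\|c+\eta(\mu-c)\|^2\le\|c\|^2-\eta+4r^2\eta^2=\|c\|^2-\frac1{16r^2}.$$

So the center moves at most $16r^4$ times. The filter therefore creates fewer than $T$ clusters and rejects fewer than $Tm$ keys.

Chain filters with batch sizes $2^L,2^{L-1},\dots,1$, where $L=\lfloor\log_2n\rfloor$. Each filter reads the keys rejected by the one before. The filter with batch size $m$ then reads at most $2Tm$ keys, so (7) gives property 2 with the factor $2T$. The last filter rejects fewer than $T$ keys, and each becomes a singleton cluster centered at itself.

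Take $M=T(L+2)$. Only centers, counters and batch sums are stored, and these are rationals with $\tilde O(1)$ bits. ∎

Now run Lemma 4.1 in each cluster $C$, with

$$u_i=e^{-(r^2+1)/2}\phi(k_i-c),\qquad y=e^{(r^2+1)/2+\langle c,q\rangle}\phi(q),\qquad\delta=\frac{\epsilon\,e^{-r^2-1}}{M^2}.$$

Then $\langle u_i,y\rangle=e^{\langle k_i,q\rangle}$ and $\|y\|\le e^{r^2+1+\langle c,q\rangle}$, while $\|u_i\|\le1$ by property 1. Add the estimates of the clusters. Using $\tilde O(e^{r^2}/\epsilon)$ bits, this estimates $\sum_{i\le j}w_ie^{\langle k_i,q\rangle}$ to within

$$\frac\epsilon{M^2}\sum_Ce^{\langle c,q\rangle}\sum_{i\in C}|w_i|. \tag{8}$$

### 6.2 Lower Bound

We may assume $r^2\le2\ln n$. A larger radius only makes the problem harder, and at $r^2=2\ln n$ the claimed bound is already $\tilde\Omega(n)$. Put

$$\Lambda=r^2+\ln(1/\epsilon)=\Theta(\log n),\qquad t=\lceil\Lambda/\ln(d/\Lambda)\rceil .$$

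Since $d/\Lambda\to\infty$, we have $t=o(r^2)$. Hence $e^{\Lambda/t}\le d/\Lambda\le d/t$, and $\beta=e^{r^2/t}-1\ge e^{r^2/t}/2$. Let $\kappa=\epsilon^{-1/t}$, so that $e^{\Lambda/t}=\kappa e^{r^2/t}$.

**Case 1: $\kappa\ge64$.** Take $D=\lfloor e^{\Lambda/t}/128\rfloor\ge1$. Then $Dt\le d$, and

$$1+2D/\beta\le\kappa/64+\kappa/32<\kappa/16,$$

which gives (4). Lemma 5.2 applies, with $D^t\ge e^\Lambda/256^t=e^{r^2(1-o(1))}/\epsilon$.

**Case 2: $\kappa<64$.** Now $1/\epsilon<64^t=e^{o(r^2)}$, so the standard instance with nearly orthogonal keys suffices (compare [HO25, KSH+25]). Let

$$\gamma=2\sqrt{(\ln n)/d}=o(1),\qquad m=\big\lfloor\min\{n/9,\;e^{(1-\gamma)r^2}/32\}\big\rfloor .$$

By Hoeffding's inequality, two random vectors in $\{\pm r/\sqrt d\}^d$ have inner product above $\gamma r^2$ with probability at most $n^{-2}$. So there exist $k_1,\dots,k_m$ of norm $r$ whose pairwise inner products are all at most $\gamma r^2$.

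Encode $x\in\{0,1\}^m$ by inserting eight copies of each $k_i$ with $x_i=1$. At the query $k_i$, the kernel sum $Z$ satisfies

$$Z\ge8e^{r^2}\ \text{ if }x_i=1,\qquad Z\le8me^{\gamma r^2}\le e^{r^2}/4\ \text{ if }x_i=0. \tag{9}$$

A relative error below $1/2$ separates these cases, so Lemma 4.2 gives $\tilde\Omega(m)$ bits.

### 6.3 Putting it together

*Proof of Theorem 2.2.* With all $w_i=1$, property 2 of Lemma 6.1 bounds (8) by $\epsilon\exp(K_j,q)$. This is the upper bound. Both cases of Section 6.2 give $\tilde\Omega(\min\{n,e^{r^2(1-o(1))}/\epsilon\})$, which is the lower bound. ∎

## 7 From Softmax KDE to Attention

This section proves Theorem 2.3.

### 7.1 Upper bounds for Attention

As in [CFI+26a], we estimate the numerator and denominator separately. Fix $j$ and $q$, and write

$$N=\sum_{i\le j}e^{\langle k_i,q\rangle}v_i,\qquad Z=\exp(K_j,q),\qquad Q=\sqrt{\exp(K_j,2q)}.$$

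Then $\|\operatorname{softmax}(K_j,q)\|_2=Q/Z$, and $\|N\|_2\le Q\|V_j\|_F$ by Cauchy–Schwarz.

Both weighted algorithms above have error at most $\epsilon Q\|w\|_2$, where $w=(w_1,\dots,w_j)$. For Lemma 5.1, this follows from $W_j\le\sqrt j\,\|w\|_2$ and $Q\ge\sqrt j\,e^{-r^2}$. For (8), property 2 of Lemma 6.1 at the point $2q$ gives

$$e^{\langle c,q\rangle}\sum_{i\in C}|w_i|\le\sqrt{|C|e^{\langle c,2q\rangle}}\,\|w\|_2\le\sqrt M\,Q\|w\|_2 .$$

Run one copy for each coordinate of the values, and one with unit weights. This gives $\|\hat N-N\|_2\le\epsilon Q\|V_j\|_F$ and $|\hat Z-Z|\le\epsilon Z$. Therefore

$$\Big\|\frac{\hat N}{\hat Z}-\frac NZ\Big\|_2\le\frac{\|\hat N-N\|_2}{\hat Z}+\frac{\|N\|_2}{Z}\cdot\frac{|\hat Z-Z|}{\hat Z}\le4\epsilon\,\frac QZ\,\|V_j\|_F .$$

Replacing $\epsilon$ by $\epsilon/4$ proves both upper bounds.

### 7.2 Lower bounds for Attention

Appending tokens to a stream reveals its normalizing constant, an observation also made in [HY26]. Insert the keys of either hard instance with value $0$, and let $Z$ be their kernel sum at $q$.

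Let $k^*$ be a key whose inner product with $q$ is at least that of every inserted key. The decoder appends $b$ copies of $k^*$, each with the first basis vector as its value, and asks $q$ with the last copy. Put $A=be^{\langle k^*,q\rangle}$. The first coordinate of the attention vector is then

$$\theta=\frac A{A+Z}.$$

The softmax entries sum to $1$ and are at most $\theta/b$, so their squared norm is at most $\theta/b$. Also $\|V\|_F^2=b$. A correct output therefore gives $\hat\theta$ with $|\hat\theta-\theta|\le\epsilon\sqrt\theta$.

**The grid instance.** For $q=q_{\tau,I}$, take $k^*=k_\tau$ and $b=\lceil Z_G(q)/e^{\langle k_\tau,q\rangle}\rceil\le m$. The stream has length at most $2m\le n$. Also $Z\le Z_G(q)\le A\le2Z_G(q)$, so $\theta\ge1/2$.

Raise $\hat\theta$ to $1/2$ if it is smaller. Then $A(1/\hat\theta-1)$ is within $4\epsilon A\le8\epsilon Z_G(q)$ of $Z$. This is property $(\ast)$, so Lemma 5.2 holds for attention.

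**The nearly orthogonal instance.** Take $k^*=q=k_i$ and $b=1$, so the stream has length at most $8m+1\le n$. If $x_i=1$, then (9) gives $\theta\le1/9$ and $\hat\theta<1/9+1/6=5/18$. If $x_i=0$, it gives $\theta\ge4/5$ and $\hat\theta>3/10>5/18$. So Lemma 4.2 applies as before.

### 7.3 Putting it together

*Proof of Theorem 2.3.* Section 7.1 gives the upper bounds. By Section 7.2, the lower bound proofs of Sections 5.3 and 6.2 apply to attention with the same parameters. ∎

**Remark 7.1.** Our KDE lower bounds never update the sketch, so they also hold for data structures that see the whole input at once. The same is true for attention at high temperature. Insert all $k_\sigma$ with $\sigma\in G$, using the scalar values $x_\sigma$. The output times $Z_G(q)$ estimates $Z_x(q)$ to within

$$\epsilon\sqrt{mZ_G(2q)}\le\epsilon e^{r^2}m\le\epsilon e^{r^2}Z_G(q).$$

This is $(\ast)$ with $\epsilon e^{r^2}=\epsilon^{1-o(1)}$ in place of $\epsilon$. At low temperature our attention bound does use the appended tokens, so we claim it only for streaming algorithms in the sense of Definition 2.2.
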